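\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\bier}{Bier}
\DeclareMathOperator{\sd}{sd}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sx}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{\bfseries Bier posets and spheres by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler proved that the order
complex of a Bier poset arises from that of the underlying poset by stellar
subdivisions of edges. They also proved that Bier's original spheres are
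shellable.

We obtain each of these theorems, in full generality, by one short
induction. For the first, the two complexes to be compared satisfy the same
recursion over every chain of the poset. For the second, two questions about
the last element of the ground set sort the faces into three classes, which
are shelled one after the other. The formula for the $g$-vector follows
directly from the binomial theorem.
\end{abstract}

\section*{Introduction}

The deleted join of a simplicial complex with its Alexander dual is a
sphere. This was found by Bier \cite{Bier} in 1992; for proofs see
Matou\v{s}ek \cite[Sect.~5.6]{Mat} and de Longueville \cite{Lon}. Bj\"orner,
Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ} extended the construction to
a proper ideal $I$ in any bounded poset $P$ of finite length. Their main
theorem on the resulting poset $\bier(P,I)$ describes its order complex as
an explicit stellar subdivision of the order complex of~$P$. Their main
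theorem in the boolean case says that every Bier sphere is shellable.

Both theorems have since been reproved. The original proof of the
subdivision theorem lists the faces of all intermediate complexes.
\v{C}uki\'c and Delucchi \cite{CD}, for lattices, and Lehmann \cite{Leh}, in
general, identify the intermediate complexes as nested set complexes and
study how these change when a building set grows. The original proof of
shellability writes down a restriction operator, shows that it partitions
the faces, and then excludes cycles in the associated precedence relation.
Murai \cite[Thm.~2.1]{Mur} extends the theorem to multicomplexes, checking a
signed lexicographic order by a case analysis. (The shellability result of
\cite{CD} concerns order complexes, so for a Bier sphere it gives a shelling
of the barycentric subdivision.)

\smallskip\noindent
This note gives shorter arguments that work directly from the definitions:
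\begin{itemize}\itemsep=0pt
\item The subdivision theorem \cite[Thm.~2.2]{BPSZ} is proved one simplex at
a time. Only the first subdivision inside a simplex has to be examined, and
no description of the intermediate complexes is needed. The poset may be
infinite, and need not be graded or a lattice.
\item The shellability theorem \cite[Thm.~4.1]{BPSZ} is proved by induction
on the size of the ground set, without a precedence relation or a
lexicographic comparison of facets.
\item The $g$-vector formula \cite[Thm.~5.2]{BPSZ} is proved by a count that
uses neither a shelling nor the Dehn--Sommerville equations.
\end{itemize}
Ideas shared with earlier work are pointed out after each proof.

\section{Definitions and Basic Properties}

Let $P$ be a poset of finite length with least element $\hat0$ and greatest
element $\hat1$. We write $\ov P=P\sm\{\hat0,\hat1\}$, and $\Delta(\ov P)$
for the simplicial complex of chains in~$\ov P$. The maximal length of a
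chain in the interval $[x,y]$ is denoted by $\ell(x,y)$. Let $I$ be a
\emph{proper ideal} of $P$, that is, a subset closed downwards with
$\hat0\in I$ and $\hat1\notin I$.

\begin{defi}[\cite{BPSZ}]
An interval $[x,y]$ of $P$, with $x<y$, is \emph{crossing} if $x\in I$ and
$y\notin I$. The poset $\bier(P,I)$ is the set of crossing intervals under
reverse inclusion, with a greatest element adjoined.
\end{defi}

So the faces of $\Delta(\ov{\bier(P,I)})$ are the nested families of
crossing intervals different from $[\hat0,\hat1]$. Here \emph{nested} means
totally ordered by inclusion.

For a finite set $\sigma$ let $\sx\sigma$ be the complex of all its subsets,
and abbreviate $\sigma\sm\{x\}$ to $\sigma-x$. The cone over a complex $K$
with a new apex $v$ is $v*K=K\cup\{G\cup\{v\}:G\in K\}$. The \emph{stellar
subdivision} of $K$ at a pair $E=\{x,y\}$, with new vertex $v_E$, is
\begin{equation}\label{eq:sd}
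\sd_E K\ =\ \{G: G\in K,\ E\not\subseteq G\}\ \cup\
\{G\cup\{v_E\}: G\cup E\in K,\ E\not\subseteq G\}.
\end{equation}
If $E\notin K$, this formula returns $K$.

\begin{lemma}\label{lem:rules}
Let $E=\{x,y\}$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] The operation $\sd_E$ commutes with unions of complexes, and
with taking cones whose apex is not $x$, $y$ or $v_E$.
\item[\rm(ii)] If $E\subseteq\sigma$, then
$\sd_E\sx\sigma=v_E*\bigl(\sx{\sigma-x}\cup\sx{\sigma-y}\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each face in \eqref{eq:sd} is produced by a single face of $K$, and adding
the apex to $G$ does not affect the condition $E\not\subseteq G$. This
gives~(i). For (ii), a subset of $\sigma$ fails to contain $E$ exactly when
it omits $x$ or~$y$.
\end{proof}

\section{Stellar subdivisions via chains}

Call an edge $\{x,y\}$ of $\Delta(\ov P)$ a \emph{cut edge} if $x\in I$ and
$y\notin I$. Then $x<y$, and we call $\ell(x,y)$ the length of the edge. The
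vertex created by subdividing it will be named $[x,y]$. The old vertices are
also identified with intervals: $x\in\ov P\cap I$ with $[x,\hat1]$, and
$y\in\ov P\sm I$ with $[\hat0,y]$.

\begin{theorem}[{\cite[Thm.~2.2]{BPSZ}}]\label{thm:sub}
Let $I$ be a proper ideal in a bounded poset $P$ of finite length. Stellar
subdivision of all cut edges, in order of increasing length with ties broken
arbitrarily, transforms $\Delta(\ov P)$ into $\Delta(\ov{\bier(P,I)})$.
\end{theorem}

\begin{proof}
For a chain $\sigma$ in $\ov P$, let $S(\sigma)$ be the result of applying
the subdivisions to $\sx\sigma$. Only the finitely many cut edges contained
in $\sigma$ have any effect on it. By Lemma~\ref{lem:rules}(i), the
subdivision of $\Delta(\ov P)$ is $\bigcup_\sigma S(\sigma)$. (For infinite
$P$ see also the remark below.)

Let $N(\sigma)$ be the subcomplex of $\Delta(\ov{\bier(P,I)})$ induced on
the intervals with both endpoints in $\sigma\cup\{\hat0,\hat1\}$. The
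endpoints of nested intervals form a chain, so
$\Delta(\ov{\bier(P,I)})=\bigcup_\sigma N(\sigma)$. It suffices to show
$S(\sigma)=N(\sigma)$, which we do by induction on~$|\sigma|$.

If $\sigma\subseteq I$ or $\sigma\cap I=\emptyset$, both complexes equal
$\sx\sigma$. Otherwise put $x=\max(\sigma\cap I)$ and
$y=\min(\sigma\sm I)$. The interval $[x,y]$ is strictly contained in every
other vertex of $N(\sigma)$. This has two consequences.

First, $\{x,y\}$ is subdivided before all other cut edges in~$\sigma$.
Apply Lemma~\ref{lem:rules}(ii) to this step and Lemma~\ref{lem:rules}(i) to
the later ones, to get
\[
S(\sigma)\ =\ [x,y]*\bigl(S(\sigma-x)\cup S(\sigma-y)\bigr).
\]

Second, $N(\sigma)$ is a cone with apex $[x,y]$. In a nonempty face that
avoids the apex, the innermost interval $[x',y']$ has $x'<x$ or $y'>y$. In
the first case no interval of the face has $x$ as an endpoint, and in the
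second case none has~$y$. Hence
\[
N(\sigma)\ =\ [x,y]*\bigl(N(\sigma-x)\cup N(\sigma-y)\bigr).
\]
The two right-hand sides agree by induction.
\end{proof}

\begin{remark*}
When there are infinitely many cut edges, the subdivisions are carried out
simplex by simplex, so that $\bigcup_\sigma S(\sigma)$ is the result by
definition. This agrees with the convention of \cite{BPSZ}, where there is
one round for each length and the edges of a round may be subdivided
simultaneously. Indeed, two distinct cut edges of equal length in a common
chain can be written $\{x,y\}$, $\{x',y'\}$ with $x<x'<y<y'$. The shorter
edge $\{x',y\}$ is removed in an earlier round, and after that no face
contains them both.
\end{remark*}

Stellar subdivisions preserve the PL type, so we have the following.

\begin{cor}\label{cor:PL}
The complexes $\Delta(\ov P)$ and $\Delta(\ov{\bier(P,I)})$ are PL
homeomorphic.\qed
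\end{cor}

The complex $N(\sigma)$ is the order complex of a product of two chains with
the least element removed. Its recursion is the standard classification of
lattice paths by their last step, familiar from the staircase triangulation
of a product of two simplices. For the poset of \emph{all} intervals, a
related subdivision goes back to Walker \cite{Wal}. Hetyei
\cite[Thm.~2.2]{Het} obtains it by subdividing edges, larger intervals
first, and keeping track of the minimal nonfaces at each stage.

\section{Shelling the Bier spheres}

Let $B_n$ be the lattice of subsets of $[n]=\{1,\dots,n\}$ and let
$\Delta\subseteq B_n$ be an ideal. Set
\[
\Sigma_n(\Delta)\ =\ \{(B,C): B\subseteq C\subseteq[n],\
B\in\Delta,\ C\notin\Delta\}.
\]
We identify $(B,C)$ with the subset $B\cup\{i':i\in[n]\sm C\}$ of
$\{1,\dots,n,1',\dots,n'\}$. Passing to a subset means shrinking $B$ and
enlarging $C$, so $\Sigma_n(\Delta)$ is a simplicial complex. The face
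$(B,C)$ has $n-|C\sm B|\le n-1$ vertices.

For proper $\Delta$ this is the \emph{Bier sphere}, whose face lattice is
$\bier(B_n,\Delta)$. It is a PL $(n-2)$-sphere by Corollary~\ref{cor:PL},
since $\Delta(\ov{B_n})$ is the barycentric subdivision of the boundary of
an $(n-1)$-simplex. The proof below does not use this fact. We also allow
$\Delta=\emptyset$ and $\Delta=B_n$, for which $\Sigma_n(\Delta)$ has no
faces at all.

A \emph{shelling} of a complex is an ordered partition of its faces into
intervals $[R_1,F_1],\dots,[R_m,F_m]$ such that all $F_j$ have the same
size and, for every $j$, the union of the first $j$ intervals is a
subcomplex. This is the usual notion: it says that $\sx{F_j}$ meets the
earlier facets in the union of the simplices $\sx{F_j-v}$, $v\in R_j$. A
complex without faces has the empty shelling.

\begin{theorem}[{\cite[Thm.~4.1]{BPSZ}}]\label{thm:shell}
For every ideal $\Delta\subseteq B_n$, the complex $\Sigma_n(\Delta)$ has a
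shelling with facets of size $n-1$. In particular, all Bier spheres are
shellable.
\end{theorem}

\begin{proof}
For $n=0$ there are no faces. For $n\ge1$ we apply induction to the ideals
\[
\Delta_0=\{A\subseteq[n-1]:A\in\Delta\},\qquad
\Delta_1=\{A\subseteq[n-1]:A\cup\{n\}\in\Delta\},
\]
and list the faces $(B,C)$ of $\Sigma_n(\Delta)$ in three classes.
\begin{enumerate}
\item[(1)] \emph{Faces with $n\in C$ and $B\cup\{n\}\in\Delta$.} These form
the cone $n*\Sigma_{n-1}(\Delta_1)$. To shell it, replace each interval
$[R,F]$ in a shelling of $\Sigma_{n-1}(\Delta_1)$ by $[R,F\cup\{n\}]$.

\item[(2)] \emph{Faces with $n\in C$ and $B\cup\{n\}\notin\Delta$.} Here
$B\in\Delta_0\sm\Delta_1$, and $C$ is an arbitrary superset of $B\cup\{n\}$.
So each such $B$ contributes one interval, from $(B,[n])$ up to the facet
$(B,B\cup\{n\})$. Append these intervals in order of increasing~$|B|$.
Passing to a subface keeps $n$ in $C$ and can only shrink $B$, so it leads
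to the same interval, to an earlier one, or to class~(1).

\item[(3)] \emph{Faces with $n\notin C$.} These are the sets $G\cup\{n'\}$
with $G\in\Sigma_{n-1}(\Delta_0)$. Append the intervals
$[R\cup\{n'\},F\cup\{n'\}]$, as $[R,F]$ runs through a shelling of
$\Sigma_{n-1}(\Delta_0)$. A subface that retains $n'$ lies in the same
interval or an earlier one, and a subface without $n'$ lies in class (1)
or~(2).
\end{enumerate}
Every face has been listed once, and every initial union of intervals is a
subcomplex.
\end{proof}

Unwinding the induction, one finds that the interval with top
$(A,A\cup\{x\})$ has bottom $(A\cap[x-1],A\cup[x])$. This is the restriction
operator of \cite{BPSZ} for the reversed order of the ground set. Thus the
partition is theirs, and the simplification lies in its derivation. The
facets in class~(2) correspond to Bier's bistellar flips
\cite[Sect.~5.6]{Mat} as $\Delta_1$ grows into $\Delta_0$, and they are
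ordered as in the shelling of Bier balls in \cite[Sect.~1]{Mur}. That links
in Bier spheres are Bier spheres is well known; see \cite{FL} for a recent
use. Inserting extra facets between inductively shelled pieces is also the
strategy of Yang \cite{Yang}, for a different family of spheres.

\section{\boldmath The $g$-vector}

Let $\Delta\subset B_n$ be a proper ideal, with $f_i(\Delta)$ sets of
cardinality~$i$. The $h$-vector of its Bier sphere is defined by
\[
h(t)\ =\ \sum_i h_it^i\ =\
\sum_{G\in\Sigma_n(\Delta)}t^{|G|}(1-t)^{n-1-|G|},
\]
and the $g$-vector by $g_i=h_i-h_{i-1}$ for
$0\le i\le\lfloor\frac{n-1}2\rfloor$, where $h_{-1}=0$.

\begin{theorem}[{cf.\ \cite[Thm.~5.2]{BPSZ}}]
We have
\[
(1-t)\,h(t)\ =\ \sum_{A\in\Delta}\bigl(t^{|A|}-t^{n-|A|}\bigr).
\]
In particular, $g_i=f_i(\Delta)-f_{n-i}(\Delta)$.
\end{theorem}

\begin{proof}
Give each pair $B\subseteq C\subseteq[n]$ the weight
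$t^{|B|}(1-t)^{|C\sm B|}t^{n-|C|}$, so that $(1-t)h(t)$ is the total weight
of the faces. The faces are the pairs with $B\in\Delta$, less those with
$C\in\Delta$. By the binomial theorem, the pairs with a given $B$ have total
weight $t^{|B|}$, and the pairs with a given $C$ have total weight
$t^{n-|C|}$.
\end{proof}

The closest earlier argument is Murai's \cite[Sect.~1]{Mur}. He realizes the
Bier sphere as the boundary of a ball with $h$-vector $f(\Delta)$, and
applies the Dehn--Sommerville relations for balls.

\section{Further Remarks}

\subsubsection*{5.1 The order of the subdivisions}

The proof of Theorem~\ref{thm:sub} uses lengths only to compare nested
intervals. This much of the hypothesis on the order is also necessary.

\begin{prop}
Let $P$ be finite. Subdividing the cut edges in a given order yields
$\Delta(\ov{\bier(P,I)})$, with the vertices named as in Section~2, if and
only if $\{x,y\}$ precedes $\{x',y'\}$ whenever $[x,y]\subsetneq[x',y']$.
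\end{prop}

\begin{proof}
Sufficiency was shown in the proof of Theorem~\ref{thm:sub}. If the
condition fails, let $\{x',y'\}$ be the first cut edge that precedes some
cut edge $\{x,y\}$ with $[x,y]\subsetneq[x',y']$. By symmetry assume $x'<x$.
The edge $\{x,y'\}$ does not precede $\{x',y'\}$: either it equals
$\{x,y\}$, or it would be an earlier violation. So the triangle
$\{x',x,y'\}$ is still present when $\{x',y'\}$ is subdivided. This creates
an edge between $x=[x,\hat1]$ and $[x',y']$ which no later step removes,
although these two intervals are not nested.
\end{proof}

\subsubsection*{5.2 Vertex decomposability}

Read backwards, the shelling in Theorem~\ref{thm:shell} starts by deleting
the vertex~$n'$, as a vertex decomposition would. In general one cannot
continue by deleting vertices. For $\Delta=\{A\subseteq[n]:|A|\le a\}$, the
crossing intervals are the faces of the cube $[0,1]^n$ that meet the
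hyperplane $z_1+\dots+z_n=a+\frac12$. So $\Sigma_n(\Delta)$ is the boundary
complex of the polar of this slice. For $2\le a\le n-3$ that complex is not
even weakly vertex decomposable; see De Loera and Klee \cite{DK} and
H\"ahnle, Klee and Pilaud \cite{HKP}.

\end{document}
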